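# Curvature flows with prescribed Gauss image: the sharp range of speeds, and domains that are not uniformly convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Qu, Wang and Wo proved that the $\sigma_k^{1/k}$ curvature flow with the second boundary condition converges to a translator when both domains are uniformly convex. We prove exponential convergence for a general class of speeds. We determine exactly which real powers of the quotients $\sigma_k/\sigma_l$ give convergence for all data. For $k=1$ and $k=n$ we also remove uniform convexity from both domains.

## 1. Introduction

Let $n\ge2$, and let $\Omega,\Omega^*\subset\mathbb R^n$ be bounded convex domains with smooth boundary. A domain is *uniformly convex* if its boundary has positive principal curvatures. Call $u\in C^\infty(\overline\Omega)$ *admissible* if $D^2u>0$ on $\overline\Omega$ and $Du(\Omega)=\Omega^*$.

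Let $f$ be a smooth, positive, symmetric function on $\Gamma=(0,\infty)^n$, homogeneous of degree one, with $f_i=\partial f/\partial\kappa_i>0$. Put
$$f_*(r)=\frac1{f(r_1^{-1},\dots,r_n^{-1})},\qquad \Phi_\alpha(s)=\frac{s^\alpha}{\alpha}\quad(\alpha\ne0),\qquad \Phi_0(s)=\log s .$$
We study
$$u_t=w\,\Phi_\alpha(f(\kappa)),\qquad Du(\Omega,t)=\Omega^*,\qquad u(\cdot,0)=u_0, \tag{1}$$
where $w=\sqrt{1+|Du|^2}$ and $\kappa$ is the vector of principal curvatures of the graph. Solutions are required to be admissible at each time, $C^{2,1}$ in the parabolic sense up to $t=0$, and smooth for $t>0$.

We say that **the flow converges on $(\Omega,\Omega^*)$** if the following hold.

- For every admissible $u_0$, problem (1) has a unique solution, defined for all $t\ge0$.
- There are a translating solution $u_\infty+\lambda t$ and $\delta>0$ such that, for all $m$ and all $t\geq1$,
$$\|u(\cdot,t)-\lambda t-u_\infty\|_{C^m(\overline\Omega)}\le C_me^{-\delta t}.$$
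- The admissible translating solution is unique up to an additive constant.

### Previous results

Schnürer [15] and Schnürer–Smoczyk [16] treated logarithmic flows of Gauss curvature type, building on Urbas's elliptic estimates [17, 18]. Kitagawa [12] treated parabolic optimal transport, for which Abedin–Kitagawa [1] proved exponential convergence.

The best result for (1) known to me is that of Huang, Qu, Wang and Wo [11], based on their elliptic paper [10]. They prove long-time existence and convergence, without a rate, for $f=\sigma_k^{1/k}$ and $\alpha=1$.

All these works assume uniformly convex domains. For the *elliptic* Monge–Ampère equation, that assumption was removed by Chen–Liu–Wang [7]; see also Collins–Tong [8].

### New results

**Theorem A.** Let $\Omega,\Omega^*$ be uniformly convex. The flow converges in each of the following cases.

1. $\alpha\ge-1$, and $f_*$ is concave and vanishes on $\partial\Gamma$.
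2. $\alpha=1$, $f$ is concave, and either $f_*$ is concave or $f$ vanishes on $\partial\Gamma$.
3. $\alpha<0$, $f$ is concave, and both $f$ and $f_*$ vanish on $\partial\Gamma$.

Case 1 contains the theorem of [11]. It also covers every positive power of every $\sigma_k$, the speeds $\log\sigma_k$ and $-\sigma_k^{-1/k}$, and non-concave speeds such as $|\kappa|^p$ for $p>0$.

**Theorem B (sharp range).** Let $0\le l<k\le n$, $f=(\sigma_k/\sigma_l)^{1/(k-l)}$ and $\alpha\in\mathbb R$. The flow converges on all pairs of uniformly convex domains if and only if
$$\alpha=1,\qquad\text{or}\qquad l=0\text{ and }\alpha\ge-1,\qquad\text{or}\qquad (k,l)=(n,0).$$
In every other case there are balls $\Omega,\Omega^*$ and a radial admissible $u_0$ whose solution has finite maximal existence time.

**Theorem C (no uniform convexity).** Let $\Omega,\Omega^*$ be arbitrary smooth bounded convex domains. The flow converges if

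1. $f=\sigma_1$ and $\alpha\ge-1$, or
2. $f=\sigma_n^{1/n}$ and $-1\le\alpha\le1$.

Both boundaries may contain flat pieces. In particular, for surfaces ($n=2$) the whole theorem of [11] holds without uniform convexity. I do not know whether uniform convexity can be dropped when $1<k<n$.

### Methods and credit

The proof of Theorem A follows Urbas's division into obliqueness, normal and tangential estimates [17, 18]; for obliqueness compare also [5]. We replace the rotation fields of [10, 11] by a tensor maximum principle that applies both to $u$ and to its Legendre transform.

The structure conditions, and the use of degenerate data to build counterexamples, come from the work of Andrews–McCoy–Zheng [3] on closed hypersurfaces.

Theorem C(2) rests on a gradient estimate for $u_t$ in the Hessian metric, proved before any bound on $D^2u$ is available. Related estimates appear in [1], where such bounds are already known. The device of dividing by the solution of an auxiliary linear problem is borrowed from gradient estimates under Kato-type curvature bounds [19].

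## 2. Preliminaries

### Standard parabolic facts

Consider $U_t=\mathcal G(x,DU,D^2U)$ on a smooth bounded domain, with boundary condition $\rho^*(DU)=0$. Here $\rho^*$ is smooth, and $\mathcal G$ is smooth and elliptic on an open set $\mathcal O$ whose slices in the matrix variable are convex. We use two standard facts; see [14, §8.5], [13, Ch. XIV] and [9].

**(F1)** Suppose the initial function is smooth, has its 2-jet in $\mathcal O$, and satisfies the boundary condition obliquely. Then a classical solution exists for a short time. It is smooth away from the boundary of the initial slice.

**(F2)** Suppose also that $\mathcal G$ is concave or convex in $D^2U$, that the 2-jet stays in a compact subset of $\mathcal O$, and that the obliqueness is uniform. Then all derivatives of $U$ of positive order are uniformly bounded after any positive time.

Choose smooth concave defining functions $\rho,\rho^*$ of $\Omega,\Omega^*$, positive inside and with nonzero gradient on the boundary. For uniformly convex domains, choose them uniformly concave. When $D^2u>0$, the boundary condition in (1) is equivalent to $\rho^*(Du)=0$ on $\partial\Omega$.

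### Boundary identities

Write
$$y=Du,\quad A=D^2u,\quad S=u_t,\quad \nu=D\rho(x),\quad\beta=D\rho^*(y),\quad\chi=\nu\cdot\beta .$$
The function $\rho^*(Du)$ is positive inside, vanishes on $\partial\Omega$, and has gradient $A\beta\neq0$ there. So on $\partial\Omega$ there is $\mu>0$ with
$$\partial_\beta y=A\beta=\mu\nu,\qquad \mu\chi=A(\beta,\beta)>0,\qquad S_\beta=0. \tag{2}$$
At a boundary point $x_0$, the function $\rho^*(Du)-\mu(x_0)\rho$ has zero gradient. It also vanishes on $\partial\Omega$. Hence, for tangent vectors $\tau$,
$$u_{\tau\tau\beta}=\mu D^2\rho(\tau,\tau)-D^2\rho^*(A\tau,A\tau). \tag{3}$$
The Legendre transform $v(y,t)=x\cdot y-u$ satisfies the same identities after the interchange
$$(u,x,\rho,\nu,\mu)\longleftrightarrow(v,y,\rho^*,\beta,\mu^{-1}). \tag{4}$$

**Comparison.** The difference of two solutions $u,\tilde u$ solves a linear parabolic equation with no zeroth-order term. On $\partial\Omega$, concavity of $\rho^*$ gives
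$$\beta\cdot D(u-\tilde u)\le0\le\tilde\beta\cdot D(u-\tilde u).$$
Both $\beta$ and $\tilde\beta$ point inward. Thus $\max(u-\tilde u)$ is nonincreasing and $\min(u-\tilde u)$ is nondecreasing.

Therefore (1) has a unique solution on a maximal interval $[0,t_*)$. For the a priori estimates we shift time and assume it is smooth up to $t=0$. Constants $c,C>0$ may depend on the data and on the solution over a fixed initial time interval, but not on $t<t_*$.

### The linearized operator

Put $E(y)=w^{-1/2}(I+y\otimes y)^{-1/2}$. The curvatures $\kappa_i$ are the eigenvalues of $a=EAE$. The radii $r_i=1/\kappa_i$ are those of $E^{-1}D^2vE^{-1}$. Set
$$V=\Phi_\alpha(f(\kappa)),\qquad V_*=\Phi_{-\alpha}(f_*(r))=-V,$$
regarded as functions of these two matrices. Then $u_t=wV$ and $v_t=wV_*$.

The function $V$ is concave if $f$ is concave and $\alpha\le1$. Likewise $V_*$ is concave if $f_*$ is concave and $\alpha\ge-1$. The derivative $\dot V$ has eigenvalues $V_i=f^{\alpha-1}f_i$, and $\dot V_*$ has eigenvalues $V_i\kappa_i^2$.

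Write the equation as $u_t=G(D^2u,Du)$, and define
$$L=G^{ij}\partial_{ij}+G_p\cdot D-\partial_t,\qquad \mathcal T=\sum f_i,\qquad\mathcal T^*=\sum f_i\kappa_i^2 .$$
Then $LS=0$ and $Ly=0$. By Cauchy–Schwarz, $\mathcal T\mathcal T^*\ge f^2$.

**Lemma 1.** We have $|S|\le C$, $c\le f\le C$, and
$$\textstyle\sum_i G^{ii}\asymp\mathcal T,\qquad \sum_k G^{ij}u_{ik}u_{jk}\asymp\mathcal T^*,\qquad |G^{ij}u_{jk}|+|G_p|\le C.$$
Consequently, for smooth $\zeta(x,y)$,
$$|L\zeta|\le C\|\zeta\|_{C^2}(\mathcal T+\mathcal T^*). \tag{5}$$

*Proof.* By (2) and the maximum principle, $S$ stays between its initial extrema. Since $1\le w\le C$, and $\alpha S>0$ when $\alpha\neq0$, this bounds $f$ above and below.

The matrix $a\dot V=\dot Va$ is bounded, because $\sum V_i\kappa_i=f^\alpha$. The remaining claims follow from the chain rule and
$$(G^{ij})=wE\dot VE,\qquad G_{p_s}=w_{p_s}V+2w\operatorname{tr}(E_{p_s}E^{-1}a\dot V).\qquad\square$$

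**Proposition 2.** Suppose $V$ or $V_*$ is concave, and every solution satisfies $cI\le D^2u\le CI$ on $[0,t_*)$. Then the flow converges.

*Proof.* By (2), $\mu\le C$ and $\chi\ge c$. Applying (F2) to $u$ or $v$ bounds all derivatives of positive order. Hence $t_*=\infty$ by (F1).

There is $\vartheta<1$ such that $\operatorname{osc}S(\cdot,t+1)\le\vartheta\operatorname{osc}S(\cdot,t)$ for all $t\geq1$. Otherwise choose times $t_j$ at which the ratio tends to $1$, and normalize $S(\cdot,t_j+\cdot)$ to have initial range $[0,1]$. By Schauder estimates, a subsequence converges on $\overline\Omega\times[\frac12,1]$. The limit solves a uniformly parabolic homogeneous oblique problem, takes values in $[0,1]$, and attains both $0$ and $1$ at time $1$. This contradicts the strong maximum principle and Hopf's lemma.

So the nested ranges of $S(\cdot,t)$ shrink exponentially to a number $\lambda$. Then $u-\lambda t$ converges exponentially in $C^0$, and in every $C^m$ by interpolation. The limit gives an admissible translator.

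Two translators have the same speed, by comparison. Their difference is then constant, by the strong maximum principle and Hopf's lemma. $\square$

## 3. Proof of Theorem A

Both domains are uniformly convex in this section. The identities of §3.2 do not use this assumption.

### 3.1 Obliqueness

Lemma 1 gives $L\rho\le-c\mathcal T+C$ and $L\rho^*\le-c\mathcal T^*$. Also $\mathcal T+C_0\mathcal T^*\ge2\sqrt{C_0}f$. So for large $C_0$,
$$b:=\rho(x)+C_0\rho^*(y)\quad\text{satisfies}\quad Lb\le-c(\mathcal T+\mathcal T^*). \tag{6}$$

For large $C_1$, the function $\chi+C_1b$ is positive at $t=0$. By (5) and (6) it also satisfies $L(\chi+C_1b)\leq0$. Its minimum over $\overline\Omega\times[0,t_1]$ is therefore attained at $t=0$ or on $\partial\Omega$. At a minimum on $\partial\Omega$,
$$0\le\partial_\beta(\chi+C_1b)=D^2\rho(\beta,\beta)+\mu D^2\rho^*(\nu,\nu)+C_1\chi(1+C_0\mu)\le(1+\mu)(C\chi-c).$$
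Since $b=0$ on $\partial\Omega$, in both cases
$$\chi\ge c\quad\text{on }\partial\Omega\times[0,t_*). \tag{7}$$

### 3.2 Geometric identities

Let $X=(x,u)$ and $N=(-y,1)/w$. Let $\mathcal W=(h_{ij})$ be the Weingarten map, and put $\Lambda=\mathcal W^{-1}$. Both act on $N^\perp$, which is the tangent space of the graph and also of $\mathbb S^n$ at $N$. We differentiate sections of $N^\perp$, in space and time, by projecting the ambient derivative. This connection is the pullback by $N$ of the connection $\bar\nabla$ of the sphere.

Let $\partial_t^\perp$ be the time derivative along the normal motion $\partial_t^\perp X=VN$. Set
$$\mathcal L=\dot V^{ij}\nabla_i\nabla_j-\partial_t^\perp,\qquad q=\sum V_i\kappa_i^2,\qquad\theta=\sum V_i\kappa_i-V,\qquad\mathcal J=\mathcal L+q.$$
Here $q\asymp\mathcal T^*$, and $\theta=f^\alpha-\Phi_\alpha(f)$ is bounded. Moreover $\theta=0$ for $\alpha=1$, and $\theta>0$ for $\alpha<0$.

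The Gauss, Weingarten and Codazzi equations, with $\partial_t^\perp N=-\nabla V$, give
$$\mathcal LX=\theta N,\qquad\mathcal LN=-qN. \tag{8}$$
For scalar functions $\varphi$,
$$w^{-1}L(w\varphi)=\mathcal J\varphi=\dot V_*^{ij}\bar\nabla_i\bar\nabla_j\varphi+q\varphi-\partial_t\varphi\big|_{N\text{ fixed}}. \tag{9}$$
Indeed, the three operators have the same second-order part and the same coefficient of $\partial_t$, and each annihilates $N$. The difference of two of them has the form $Z\cdot\nabla+z$ with $dN(Z)+zN=0$. This forces $Z=0$ and $z=0$.

The standard evolution equations follow from Simons' identity and its analogue on the sphere [2, 3]. In this notation they read
$$\begin{aligned}(\mathcal J\mathcal W)(e,e)&=-\ddot V(\nabla_e\mathcal W,\nabla_e\mathcal W)+\theta|\mathcal We|^2,\\ (\mathcal J\Lambda)(e,e)&=-\ddot V_*(\bar\nabla_e\Lambda,\bar\nabla_e\Lambda)+2q\Lambda(e,e)-\theta|e|^2.\end{aligned} \tag{10}$$

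Extend a unit vector $e_0\perp N_0$ to nearby normals by
$$e(N)=\frac{e_0-\langle e_0,N\rangle N}{\sqrt{1-\langle e_0,N\rangle^2}} . \tag{11}$$
At $N_0$ we have $\bar\nabla e=0$ and $\bar\nabla^2_{z,z}e=\langle e_0,z\rangle^2e_0-\langle e_0,z\rangle z$.

Let $B$ be $\mathcal W$ or $\Lambda$, with eigenvalues $B_i$ in a principal frame $\epsilon_i$. At a point with normal $N_0$, the product rule gives
$$\mathcal J[B(e,e)]=(\mathcal JB)(e_0,e_0)+2\sum_iV_i\kappa_i^2\langle e_0,\epsilon_i\rangle^2\big(B(e_0,e_0)-B_i\big). \tag{12}$$
The last term is at least $-2q\max B_i$. It vanishes if $e_0$ is an eigenvector.

Finally, let $(U,B)$ be $(u,\mathcal W)$ or $(v,\Lambda)$. Then
$$wB(e,e)=D^2U(\xi,\xi), \tag{13}$$
where $e\mapsto\xi$ is a linear isomorphism $N^\perp\to\mathbb R^n$ depending smoothly on $y$ alone. For $u$ it is the horizontal projection. For $v$ it is $(\partial N/\partial y)^{-1}$.

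### 3.3 Reduction to a bound for $\mu$

Consider two hypotheses:

- **(a)** $f$ is concave, and either $\alpha=1$, or $\alpha<0$ and $f_*$ vanishes on $\partial\Gamma$.
- **(b)** $f_*$ is concave and $\alpha\ge-1$.

We first show that the structure inequality used in Urbas's method follows from concavity and homogeneity alone.

**Lemma 3.** Work on the set $c\le f\le C$, and let $\varepsilon>0$.

- If $f$ is concave, then $\mathcal T\ge c$ and $\mathcal T^*\le(\varepsilon\kappa_{\max}+C_\varepsilon)\mathcal T$.
- If $f_*$ is concave, then $\mathcal T^*\ge c$ and $\mathcal T\le(\varepsilon r_{\max}+C_\varepsilon)\mathcal T^*$.

*Proof.* Concavity and homogeneity give
$$f(z)\le\sum f_i(\kappa)z_i\qquad(z,\kappa\in\Gamma). \tag{14}$$
In particular $\mathcal T\ge f(1,\dots,1)$.

Suppose that $\mathcal T^*>(\varepsilon\kappa_{\max}+m)\mathcal T$ at points $\kappa^m$, with $m\to\infty$. Since $\mathcal T^*\le\kappa_{\max}f$, the sum $\mathcal T$ is bounded and $\kappa_{\max}\to\infty$. Pass to a subsequence on which $f_i\to a_i$, the $\kappa_i$ with $i$ in some set $I$ are bounded, and the others tend to infinity.

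For $i\notin I$ we have $a_i=0$, because $f_i\kappa_i\le C$. So (14) gives $f(z)\le\sum_{I}a_iz_i$ for every $z\in\Gamma$. Taking $z=\kappa^m$,
$$\sum_{i\notin I}f_i\kappa_i=f-\sum_{i\in I}f_i\kappa_i\le\sum_{i\in I}(a_i-f_i)\kappa_i\to0 .$$
Thus $\mathcal T^*=o(\kappa_{\max})$, a contradiction.

The second statement is the first applied to $f_*$, since $\partial_if_*=f^{-2}f_i\kappa_i^2$. $\square$

In the rest of this section, suprema are taken over $0\le t\le t_1<t_*$.

**Proposition 4.** Under (a), $\sup|D^2u|\le C(1+\sup\mu)$. Under (b), $\sup|D^2v|\le C(1+\sup\mu^{-1})$.

*Proof.* Take $(U,B)=(u,\mathcal W)$ under (a), and $(U,B)=(v,\Lambda)$ under (b).

*Step 1: reduction to the boundary.* Maximize $wB(e,e)-\varepsilon t$ over points and unit vectors. Suppose the maximum is at an interior point with $t>0$. The maximizing vector $e_0$ is an eigenvector, so (9) and (12) give
$$w(\mathcal JB)(e_0,e_0)+\varepsilon\le0.$$
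Under (a) this contradicts (10). Under (b), (10) gives $2qr_{\max}\le C$, and $q\ge c$ by Lemma 3. Letting $\varepsilon\to0$,
$$\sup|D^2U|\le C\Big(1+\sup_{\text{lateral boundary}}|D^2U|\Big). \tag{15}$$

We write the next two steps for $u$. For $v$, apply the interchange (4), keeping the same $L$ and $b$.

*Step 2: a tensor barrier.* Define the nonnegative quadratic form
$$\gamma(\xi)=|\chi\xi-(\nu\cdot\xi)\beta|^2+(\nu\cdot\xi)^2 .$$
Its coefficients are smooth functions of $(x,y)$. On the boundary write $\xi=\tau+s\beta$, with $\tau$ tangent. By (2),
$$\gamma(\xi)=\chi^2(|\tau|^2+s^2),\qquad A(\xi,\xi)=u_{\tau\tau}+s^2\mu\chi. \tag{16}$$
By (7), $\gamma$ is uniformly positive definite there.

Let $M$ be the least number such that $A\le M\gamma$ on the lateral boundary. We may assume that $M$ is large. Then (15) gives $|A|\le CM$ everywhere.

For unit $e\perp N$, with $\xi$ as in (13), set
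$$\Theta=A(\xi,\xi)-M\gamma(\xi)-C_2Mb,\qquad C_2\geq1 .$$
Then $\Theta\le0$ on the lateral boundary. Also $\Theta\le0$ at $t=0$, since $\gamma(\xi)+b\ge c$ there and $M$ is large.

Suppose $\Theta$ has a positive maximum. Extend the maximizing vector by (11). Then $\gamma(\xi)$ is locally a smooth function of $(x,y)$ with uniformly bounded derivatives. By (5), (6), (9), (10) and (12), at the maximum
$$0\ge L\Theta\ge(cC_2-C)M(\mathcal T+\mathcal T^*).$$
This is impossible for a large fixed $C_2$. Hence $\Theta\le0$ everywhere.

*Step 3: the touching point.* By (16), one of two things happens at some boundary point. If $M=\mu/\chi$, we are done by (7).

Otherwise $A(\xi,\xi)=M\gamma(\xi)$ for a tangent vector $\xi$, which we scale so that $|e|=1$. Extend $e$ by (11). Since $\Theta=0$ at this point, $\partial_\beta\Theta\le0$. By (2), the $\beta$-derivatives of $\xi$, $\gamma(\xi)$ and $b$ are $O(1+\mu)$. Therefore
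$$u_{\xi\xi\beta}\le CM(1+\mu).$$
On the other hand $|A\xi|\ge cM$, so (3) gives $u_{\xi\xi\beta}\ge cM^2-C\mu$. Thus $M\le C(1+\mu)$. $\square$

### 3.4 Closing the estimates

**Proposition 5.** Under (a), $|D^2u|\le C$. Under (b), $|D^2v|\le C$.

*Proof.* Assume (b), and put $M=\sup|D^2v|$. Lemmas 1 and 3 give
$$|L\rho|\le C(\varepsilon M+C_\varepsilon)\mathcal T^*,\qquad L\rho^*\le-c\mathcal T^*.$$
Both functions vanish on the boundary, and $\rho\le C\rho^*$ initially. By the maximum principle, $\rho\le C(\varepsilon M+C_\varepsilon)\rho^*$. Differentiating at the boundary gives $\mu^{-1}\le C(\varepsilon M+C_\varepsilon)$. Proposition 4, with $\varepsilon$ small, now bounds $M$.

Assume (a), and put $M=\sup|D^2u|$. Since $\rho^*(y)$ is a smooth function of $N$, (8) gives
$$|\mathcal L\rho^*|\le C\mathcal T^*\le C(\varepsilon M+C_\varepsilon)\mathcal T,\qquad \mathcal L\rho\le-c\mathcal T+|\theta||D\rho| .$$
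It suffices to find a fixed function $\tilde\rho\asymp\rho$ with $\mathcal L\tilde\rho\le-c\mathcal T$. The maximum principle then gives $\mu\le C(\varepsilon M+C_\varepsilon)$, and Proposition 4 bounds $M$.

If $\alpha=1$, then $\theta=0$ and we take $\tilde\rho=\rho$.

If $\alpha<0$, take $\tilde\rho=1-e^{-m\rho}$. Then
$$\mathcal L\tilde\rho\le me^{-m\rho}\Big(-c\mathcal T+C|D\rho|-cm|D\rho|^2\min_if_i\Big).$$
The bracket is at most $-c\mathcal T/2$ wherever $\mathcal T$ exceeds a fixed constant $C_3$.

Since $f_*$ vanishes on $\partial\Gamma$, there is $R$ with $f(R,1,\dots,1)\ge C_3+1$. Where $\mathcal T\le C_3$, inequality (14) gives $f_i\ge1/R$ for every $i$. There the last two terms in the bracket sum to at most $CR/m$. Since $\mathcal T\ge c$, a large fixed $m$ works. $\square$

We can now prove Theorem A. Hypothesis (a) bounds the curvatures above, and (b) bounds them below. If $f$ vanishes on $\partial\Gamma$, an upper bound implies a positive lower bound, because $f\ge c$. If $f_*$ vanishes on $\partial\Gamma$, a positive lower bound implies an upper bound in the same way. In each case of the theorem we therefore have both bounds, and Proposition 2 applies. $\square$

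## 4. Proof of Theorem B

Here $f_*=(\sigma_{n-l}/\sigma_{n-k})^{1/(k-l)}$. It is classical that $f$ is smooth, elliptic and concave on the convex cone $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. The same holds for $f_*$ on $\Gamma_{n-l}$. Also, $f_*$ vanishes on $\partial\Gamma$ if $l=0$, and $f$ does if $k=n$. So Theorem A gives sufficiency.

Every remaining case satisfies one of:

- **(I)** $k<n$ and $\alpha<-1$;
- **(II)** $l\ge1$ and $\alpha\ne1$.

Let $R=2+|\alpha|$ and $a>0$. In this section $r$ is the radial coordinate. Choose a smooth nondecreasing $g$ on $[0,R]$ which is a positive multiple of $r$ near $0$ and equals $a$ on $[\frac12,R]$. On $B_R$ define
$$U_0=\int_0^rg,\qquad U_0^\varepsilon=(1-\varepsilon)U_0+\frac{\varepsilon ar^2}{2R}\quad(0<\varepsilon<1).$$
Each $U_0^\varepsilon$ is admissible for $(B_R,B_a)$. The matrix $D^2U_0$ is nonnegative and has rank at least $n-1$.

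In case (I), use the equation for $u$, with $(\Omega,\Omega^*)=(B_R,B_a)$. In case (II), use the equation for $v$, with $(\Omega^*,\Omega)=(B_R,B_a)$.

By the rank condition, the curvatures of $U_0$ lie in $\Gamma_k$ in case (I), and its radii lie in $\Gamma_{n-l}$ in case (II). The boundary condition $|DU|=a$ is oblique at $U_0$. So (F1) gives a classical solution $U$ with initial value $U_0$ on some interval $[0,t_0]$.

Suppose every $U_0^\varepsilon$ had an admissible solution $U^\varepsilon$ on $[0,t_0]$. The comparison argument of §2 applies to $U^\varepsilon-U$. To linearize, first change the gradient argument with $D^2U^\varepsilon>0$ fixed, and then change the Hessian within the convex cone. Hence $U^\varepsilon\to U$ uniformly. It follows that
$$U(\cdot,t)\text{ is convex and }|DU|\le a\qquad(0\le t\le t_0). \tag{17}$$

On $\frac12<r<R$ we have initially $U_r=a$ and $U_{rr}=0$. Thus (17) forces $\Sigma(r)=U_t(r,0)$ to satisfy
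$$\Sigma'\le0,\qquad\Sigma''\ge0\qquad(\tfrac12<r<R). \tag{18}$$
We show that (18) fails.

*Case (I).* On this annulus $w$ is constant and $\kappa=\frac a{wr}(0,1,\dots,1)$. So $\Sigma=w\Phi_\alpha(c_0/r)$ for some $c_0>0$, and
$$\Sigma''=wc_0^\alpha(\alpha+1)r^{-\alpha-2}<0.$$

*Case (II).* Now $w=\sqrt{1+r^2}$ and the radii are $\frac{aw}r(0,1,\dots,1)$. With $c_0=f_*(0,1,\dots,1)>0$,
$$\Sigma=-w\,\Phi_\alpha\Big(\frac r{c_0aw}\Big).$$
For $\alpha\ne0$, differentiation gives
$$(c_0a)^\alpha\Sigma'=-\frac{r^2+\alpha}\alpha\,\frac{r^{\alpha-1}}{w^{\alpha+1}},\qquad (c_0a)^\alpha\Sigma''=\frac{(\alpha-1)(r^2-\alpha)}\alpha\,\frac{r^{\alpha-2}}{w^{\alpha+3}} .$$

- If $\alpha>0$ and $\alpha\ne1$, then $\Sigma''(1)<0$.
- If $\alpha<0$, then $\Sigma'(1+|\alpha|)>0$.
- If $\alpha=0$, then $\Sigma=w\log(c_0a)-w\log(r/w)$. Since $w''>0$, we have $\Sigma''(1)<0$ for small $a$.

So some $U^\varepsilon$ has finite maximal existence time as an admissible solution. In case (II), its Legendre transform is the required example. $\square$

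## 5. Proof of Theorem C(1)

From now on $\rho$ and $\rho^*$ are only concave. Let $f=H=\sigma_1$ and $\alpha\ge-1$. By Lemma 1, $c\le H\le C$. Hence $|A|\le C$, and $L$ is uniformly parabolic with bounded drift. Put $d=\operatorname{dist}(\cdot,\partial\Omega)$.

**Lemma 6.** Let $\varphi\ge0$ be continuous and uniformly Lipschitz in $x$. Suppose that:

- $L\varphi\le C(|D\varphi|+\varphi)$ in the viscosity sense;
- $\max\varphi(\cdot,t)\ge c$ for every $t$;
- $\varphi\ge cd$ on an initial time interval.

Then $\varphi\ge c'd$ for all $t<t_*$.

*Proof.* At each time, $\varphi\ge c/2$ on a ball of fixed radius at a fixed distance from $\partial\Omega$. The Krylov–Safonov weak Harnack inequality gives $\varphi\ge c_\delta$ on $\{d\ge\delta\}$ for all times.

Fix $\delta$ so that $d$ is smooth on $\{d\le\delta\}$. For large $m$, the function $\psi=e^{md}-1$ satisfies $L\psi>C(|D\psi|+\psi)$ in this strip. Comparison gives $\varphi\ge c''\psi$ there. $\square$

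**Obliqueness.** Since $L\rho^*\le0$, Lemma 6 applies to $\rho^*(Du)$ and gives $\mu\ge c$. Moreover
$$\mu^2|\nu|^2=|A\beta|^2\le C A(\beta,\beta)=C\mu\chi,$$
so $\chi\ge c$. On $\{H>0\}$ the equation is concave or convex in $D^2u$. Thus (F2) bounds all derivatives of $u$ of positive order. It remains to prove $A\ge cI$.

**Interior convexity.** Let a smooth $\varphi$ touch $\kappa_{\min}$ from below at a point where $\kappa_1=\dots=\kappa_m$ are the smallest curvatures. By [4, Lemma 5], at that point $\nabla_ih_{jk}=\nabla_i\varphi\,\delta_{jk}$ for $j,k\le m$, and
$$\Delta\varphi\le\Delta h_{11}-2\sum_i\sum_{j>m}\frac{(\nabla_ih_{1j})^2}{\kappa_j-\kappa_1}.$$
Keep only the terms with $i=j$. Codazzi's equation and Cauchy–Schwarz give
$$\Delta\varphi\le\Delta h_{11}-\frac2H(\nabla_1H-m\nabla_1\varphi)^2 .$$
Now use the first equation in (10), together with $|\nabla H|\le C$:
$$\partial_t^\perp\varphi\ge H^{\alpha-1}\Delta\varphi+(\alpha+1)H^{\alpha-2}(\nabla_1H)^2-C|\nabla\varphi|-C\varphi .$$
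Since $\alpha\ge-1$, the function $\kappa_{\min}$ satisfies the differential inequality in Lemma 6.

We also have $\int_\Omega\det A=|\Omega^*|$ and $|A|\le C$. Hence $\max\kappa_{\min}(\cdot,t)\ge c$, and Lemma 6 gives
$$A\ge c\,d\,I. \tag{19}$$

**Boundary convexity.** Suppose the least eigenvalue $\varepsilon$ of $A$ at $x\in\partial\Omega$ is small. Write a unit eigenvector as $\tau+s\beta$, with $\tau$ tangent. Then $\varepsilon=u_{\tau\tau}+s^2\mu\chi$. It follows that
$$\tfrac12\le|\tau|\le2,\qquad u_{\tau\tau}\le\varepsilon,\qquad |A\tau|^2\le C\varepsilon.$$
By (3) and concavity of $\rho$, we get $u_{\tau\tau\beta}\le C\varepsilon$. For small $\delta>0$, obliqueness, (19) and Taylor's formula give
$$c\delta\le u_{\tau\tau}(x+\delta\beta)\le C\varepsilon+C\delta^2 .$$
Fixing $\delta$ small yields $\varepsilon\ge c$.

Together with (19) and $|D^3u|\le C$, this gives $A\ge cI$ everywhere. Since $V_*$ is concave, Proposition 2 applies. $\square$

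## 6. Proof of Theorem C(2)

We use two elliptic results for admissible functions on convex domains. Assume $c\le\det D^2u\le C$.

**(E1)** (Caffarelli [6]; see also [7, §2].) There is $\delta_0>0$ such that $\|Du\|_{C^{\delta_0}(\overline\Omega)}\le C$. Also $u-\ell\ge c|x-x_0|^{1+1/\delta_0}$, where $\ell$ is the tangent plane at any $x_0\in\overline\Omega$. The constants depend only on the domains and the bounds for the determinant.

**(E2)** (Chen–Liu–Wang [7, Theorem 1.1]; see also [8, Theorem 1.2 and its quantitative form].) If in addition $\det D^2u$ is bounded in a Hölder norm on $\overline\Omega$, then $|D^2u|\le C$. The constant depends also on that norm and its exponent.

Let $f=\sigma_n^{1/n}$ and $|\alpha|\le1$. The equation becomes
$$\log\det D^2u=\Psi(S,Du),\qquad\Psi(s,p)=n\log\Phi_\alpha^{-1}\Big(\frac s{w(p)}\Big)+(n+2)\log w(p). \tag{20}$$
By Lemma 1, $(S,Du)$ stays in a compact subset of the domain of $\Psi$. On that set,
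$$\Psi_s\ge c,\qquad\Psi_{ss}=-\frac\alpha n\Psi_s^2 .$$
Thus (E1) holds uniformly in time. Interpolating with $|u_t|\le C$ shows that $Du$ is uniformly continuous in $(x,t)$.

To apply (E2) we need a Hölder bound for $S$. We obtain it by bounding
$$Q=u^{ij}S_iS_j,\qquad (u^{ij})=A^{-1}.$$
We use the operator
$$\hat L=\Psi_sL=u^{ij}\partial_{ij}-\Psi_p\cdot D-\Psi_s\partial_t.$$
It satisfies $\hat LS^2=2Q$ and $\hat L|y-y_0|^2=2\operatorname{tr}A$.

**Lemma 7.** On $\partial\Omega$ we have $Q_\beta\ge0$. For every $\varepsilon>0$,
$$\hat LQ\ge-\varepsilon Q^2-C_\varepsilon Q\operatorname{tr}A .$$

*Proof.* At the point considered, set $\xi=A^{-1}DS$ and regard it as a constant vector. Then $Q_k=2S_{\xi k}-u_{\xi\xi k}$, and the same formula holds for the time derivative. Also
$$Q_{kl}=2S_{\xi kl}-u_{\xi\xi kl}+2u^{ij}(S_{ik}-u_{ik\xi})(S_{jl}-u_{jl\xi}). \tag{21}$$

On the boundary, $\mu\,\xi\cdot\nu=S_\beta=0$, so $\xi$ is tangent. Differentiating $S_\beta=0$ along $\xi$ gives $S_{\xi\beta}=-D^2\rho^*(DS,DS)$. By (3),
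$$Q_\beta=-D^2\rho^*(DS,DS)-\mu D^2\rho(\xi,\xi)\ge0 .$$

For a symmetric matrix $P$, put $\|P\|^2=\operatorname{tr}\big((A^{-1}P)^2\big)$. Differentiating (20) twice along a constant space-time vector $\zeta$ gives
$$\hat Lu_{\zeta\zeta}=\|D^2u_\zeta\|^2+\Psi''[S_\zeta,Du_\zeta],$$
where $\Psi''[\,\cdot\,]$ is the Hessian quadratic form of $\Psi$.

Take $\zeta=\partial_t-\xi$. At the point, $Du_\zeta=0$ and $S_\zeta=S_t-Q$. Since $2S_\xi-u_{\xi\xi}=u_{tt}-u_{\zeta\zeta}$, formula (21) gives
$$\hat LQ=\|D^2S\|^2+\|D^2u_\zeta\|^2+\Psi''[S_t,DS]-\Psi_{ss}(S_t-Q)^2 .$$
Differentiating (20) once gives
$$u^{ij}S_{ij}=\Psi_sS_t+\Psi_p\cdot DS,\qquad u^{ij}u_{\zeta ij}=\Psi_s(S_t-Q).$$
Since $\|P\|^2\ge\frac1n(u^{ij}P_{ij})^2$, we obtain
$$\hat LQ\ge\frac{\Psi_s^2}n\Big[(1-\alpha)S_t^2+(1+\alpha)(S_t-Q)^2\Big]-C|S_t||DS|-C|DS|^2 .$$
The bracket equals
$$2\Big(S_t-\frac{1+\alpha}2Q\Big)^2+\frac{1-\alpha^2}2Q^2.$$
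Because $|\alpha|\le1$, Young's inequality gives $\hat LQ\ge-CQ|DS|-C|DS|^2$. The claim follows from $|DS|^2\le Q\operatorname{tr}A$. $\square$

We have no pointwise bound for $\operatorname{tr}A$ yet. The next lemma shows that its effect over a short time is nevertheless small.

Fix $\bar x\in\Omega$ and $\bar y\in\Omega^*$. Choose $c_1>0$ and $c_2$ so that
$$\omega=c_1(x-\bar x)\cdot(y-\bar y)+c_2$$
takes values in $[0,1]$. Then $\hat L\omega=c_1\big(2n-\Psi_p\cdot(y-\bar y)\big)$ is bounded. By convexity of both domains, on $\partial\Omega$,
$$\omega_\beta=c_1\big(\beta\cdot(y-\bar y)+\mu\,\nu\cdot(x-\bar x)\big)\le-c(1+\mu). \tag{22}$$

**Lemma 8.** For every $\varepsilon>0$ there is $\tau>0$ with the following property. For every $t_0<t_*$, the solution of the linear problem
$$\hat LZ=-\operatorname{tr}A,\qquad Z_\beta=0\text{ on }\partial\Omega,\qquad Z(\cdot,t_0)=0$$
satisfies $0\le Z\le\varepsilon$ for $t_0\le t\le t_0+\tau$, $t<t_*$.

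*Proof.* The coefficients are smooth, so $Z$ exists. It is nonnegative by the maximum principle.

Fix $x_0\in\overline\Omega$. Let $\ell$ be the tangent plane of $u(\cdot,t_0)$ at $x_0$, and let $y_0=D\ell$. Then $\hat L(u-\ell)$ is bounded. On the boundary, $\partial_\beta(u-\ell)=\beta\cdot(y-y_0)\le0$.

For $m\ge1$ and $0<\eta\le\operatorname{diam}\Omega^*$, put
$$\bar Z=m\big(u-\ell+C_5(t-t_0)\big)+C_4\eta\,\omega+\tfrac12\big(\eta^2-|y-y_0|^2\big).$$
Choose $C_4$ large using (22), and then choose $C_5\geq\sup|S|$ large. Both are independent of $m,\eta,x_0,t_0$. Wherever $|y-y_0|\le\eta$, we then have
$$\hat L\bar Z\le-\operatorname{tr}A,\qquad \bar Z\ge m\big(u(\cdot,t_0)-\ell\big)\geq0,\qquad \bar Z_\beta<0\ \text{ on }\partial\Omega.$$

First take $m=1$ and $\eta=\operatorname{diam}\Omega^*$. Comparison gives $Z\le C_6$ for $t\le t_0+1$.

Now let $\eta$ be small. By uniform continuity of $Du$, there are $r,\tau\in(0,1)$, independent of $(x_0,t_0)$, such that $|y-y_0|\le\eta$ when $|x-x_0|\le r$ and $0\leq t-t_0\le\tau$.

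By (E1), we can choose $m=m(r)$ so that $\bar Z\ge C_6$ on $|x-x_0|=r$. Comparison on $\Omega\cap B_r(x_0)$ gives
$$Z(x_0,t)\le\bar Z(x_0,t)\le Cm\tau+C\eta .$$
Choose $\eta$ small, and then decrease $\tau$. $\square$

**Proposition 9.** $Q\le C$ on $\overline\Omega\times[0,t_*)$.

*Proof.* Fix $\delta>0$ with $\delta S^2\le\frac12$. By Lemma 7 there is $m$ such that
$$\hat LQ\ge-\tfrac13Q(\delta Q+m\operatorname{tr}A).$$
Apply Lemma 8 with $\varepsilon=1/m$, taking $\tau<t_*$. For $t_0\le t\le t_0+\tau<t_*$, the function
$$W=1+mZ-\delta S^2+\omega$$
satisfies
$$\tfrac12\le W\le3,\qquad W_\beta<0,\qquad-\hat LW\ge m\operatorname{tr}A+2\delta Q-C .$$

Since $Q_\beta\ge0$, a positive maximum of $(t-t_0)Q/W$ cannot lie on $\partial\Omega$. At an interior maximum, $DQ/Q=DW/W$. Therefore
$$0\ge\frac{\hat LQ}Q-\frac{\hat LW}W-\frac{\Psi_s}{t-t_0}\ge\frac\delta3Q-C-\frac C{t-t_0}.$$
It follows that $Q(\cdot,t_0+\tau)\le C/\tau$, uniformly in $t_0$. On $[0,\tau]$, the function $Q$ is bounded by smoothness. $\square$

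For $x,x'\in\overline\Omega$, put $z=x'-x$. Integrating along the segment from $x$ to $x'$ and using Cauchy–Schwarz,
$$|S(x')-S(x)|\le\int_0^1\sqrt{Q\,A(z,z)}\,ds\le C\sqrt{z\cdot\big(Du(x')-Du(x)\big)}\le C|z|^{1/2}.$$
By (20) and (E1), $\det D^2u(\cdot,t)$ is therefore bounded in a Hölder norm, uniformly in $t$. So (E2) gives $D^2u\le CI$. The lower bound for the determinant then gives $D^2u\ge cI$. Since $V$ is concave, Proposition 2 completes the proof. $\square$

## References

1. F. Abedin, J. Kitagawa, *Exponential convergence of parabolic optimal transport on bounded domains*, Anal. PDE 13 (2020); arXiv:1812.04675.
2. B. Andrews, *Contraction of convex hypersurfaces in Euclidean space*, Calc. Var. PDE 2 (1994), 151–171.
3. B. Andrews, J. McCoy, Y. Zheng, *Contracting convex hypersurfaces by curvature*, Calc. Var. PDE 47 (2013), 611–665.
4. S. Brendle, K. Choi, P. Daskalopoulos, *Asymptotic behavior of flows by powers of the Gaussian curvature*, Acta Math. 219 (2017), 1–16.
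5. S. Brendle, M. Warren, *A boundary value problem for minimal Lagrangian graphs*, J. Differential Geom. 84 (2010), 267–287.
6. L. Caffarelli, *Boundary regularity of maps with convex potentials*, Comm. Pure Appl. Math. 45 (1992), 1141–1151; Part II, Ann. of Math. 144 (1996), 453–496.
7. S. Chen, J. Liu, X.-J. Wang, *Global regularity for the Monge–Ampère equation with natural boundary condition*, Ann. of Math. 194 (2021), 745–793.
8. T. Collins, F. Tong, *Boundary regularity of optimal transport maps on convex domains*, arXiv:2507.05395.
9. G. C. Dong, *Initial and nonlinear oblique boundary value problems for fully nonlinear parabolic equations*, J. Partial Differential Equations Ser. A 1 (1988).
10. R. Huang, C. Qu, Z. Wang, W. Wo, *Hessian curvature hypersurfaces with prescribed Gauss image*, arXiv:2412.09159.
11. R. Huang, C. Qu, Z. Wang, W. Wo, *Second boundary value problem for the Hessian curvature flow*, arXiv:2505.23067.
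12. J. Kitagawa, *A parabolic flow toward solutions of the optimal transportation problem on domains with boundary*, J. Reine Angew. Math. 672 (2012), 127–160.
13. G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
14. A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.
15. O. Schnürer, *Translating solutions to the second boundary value problem for curvature flows*, Manuscripta Math. 108 (2002), 319–347.
16. O. Schnürer, K. Smoczyk, *Neumann and second boundary value problems for Hessian and Gauss curvature flows*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003), 1043–1073.
17. J. Urbas, *On the second boundary value problem for equations of Monge–Ampère type*, J. Reine Angew. Math. 487 (1997), 115–124.
18. J. Urbas, *The second boundary value problem for a class of Hessian equations*, Comm. PDE 26 (2001), 859–882.
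19. Q. S. Zhang, M. Zhu, *Li–Yau gradient bounds on compact manifolds under nearly optimal curvature conditions*, J. Funct. Anal. 275 (2018), 478–515.
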